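# What one chimera state reveals about its network: Uniqueness, optimal resolution and reconstruction from a snapshot

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chimera state in a ring of phase oscillators obeys statistical equilibrium relations, which have recently been used to fit the parameters of the ring numerically. It has remained open whether these relations determine the parameters, and with what accuracy. We address both questions for stationary chimeras with one incoherent arc. The phase lag is unique in an explicit window computed from the data. If the incoherent arc covers more than half of the ring, an arbitrary even coupling function of bounded variation is then unique too, apart from the at most finitely many Fourier modes absent from the pattern. For analytic coupling functions no window is needed, and almost every arc length is allowed. The inverse problem loses exactly $3/2$ derivatives. We give an algorithm that attains the resulting optimal accuracy, and we find how many Fourier modes it should use. Finally, we prove that one snapshot of the phases suffices to recover the phase lag and, up to the unit of time, the coupling function.

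## Introduction

The interactions within a large system are often much harder to measure than the patterns they create. For oscillator networks, they are usually inferred by fitting the equations of motion to the trajectories of all nodes [1,2]. This becomes impractical as the network grows.

Omel'chenko [3] proposed an alternative that benefits from large size. In the thermodynamic limit, certain time averages of each oscillator are tied to the model parameters by statistical equilibrium relations (SERs). He derived these relations for stationary chimera states [4–6], in which locked and drifting oscillators coexist. He then showed numerically that a least-squares fit recovers the natural frequency, the phase lag and the leading Fourier coefficients of the coupling function.

Ref. [3] contains no uniqueness theorem and no error bound. It also observes that the fit deteriorates beyond some number of modes $M_{\rm opt}$, and leaves open how this number depends on the network size and the averaging time.

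These questions do not reduce to ordinary deconvolution. A drifting oscillator reveals both components of the complex mean field acting on it, but a locked oscillator reveals only one. Half of the field is therefore unknown throughout the coherent region.

In this paper, we show that the borders of the coherent region make up for this loss. One border supplies the pattern with all large positive wave numbers, and the other with all large negative ones. From this we derive uniqueness theorems, a sharp stability estimate and an algorithm with proven error bounds. The algorithm accepts time averages, as in [3], but it also works without any time series.

## Results

We first describe the model and the patterns, and state what the SERs determine. We then formulate the algorithm and apply it to two kinds of data. All proofs are given in Methods.

### Model

The Kuramoto–Battogtokh ring [4] is

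$$
\dot\theta_j=\omega-\frac{2\pi}{N}\sum_{k=1}^N G(x_j-x_k)\sin(\theta_j-\theta_k+\alpha),\tag{1}
$$

where $G$ is real, even and $2\pi$-periodic. We put $\beta=\pi/2-\alpha$ and $W_j=\frac{2\pi}{N}\sum_kG(x_j-x_k)e^{i\theta_k}$. The pairs $(G,\beta)$ and $(-G,\beta+\pi)$ define the same model, so we take $-\pi/2<\beta\le\pi/2$.

For a function $v$ on the circle, $[v]$ is its mean value and $v_m=[ve^{-imx}]$ are its Fourier coefficients. Convolution is normalized by $(v*w)_m=v_mw_m$, and $P_M$ is the projection onto the modes $|m|\le M$. The Sobolev space $H^t$ has the norm $\|v\|_t^2=\sum_m(1+m^2)^t|v_m|^2$, and $\|v\|=\|v\|_0$. Positive constants $C,c$ may depend on the pattern.

### Pattern

For $N\to\infty$, a stationary pattern rotates with a frequency $\Omega\neq\omega$. The symmetry $(\theta,\omega,\alpha)\mapsto-(\theta,\omega,\alpha)$ lets us assume $\Delta=\omega-\Omega>0$. Put $g=2\pi G/\Delta$. The local order parameter $\zeta(x)$ and the scaled mean field $\xi(x)$ satisfy the self-consistency equations [4,6]

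$$
\xi=e^{i\beta}g*\zeta,\qquad \zeta=\frac{\xi}{1+S},\qquad S=\sqrt{1-|\xi|^2}.\tag{2}
$$

Throughout, $\sqrt q=i\sqrt{|q|}$ for $q<0$. This choice puts each locked oscillator at its stable equilibrium.

In the rotating frame, the phase at $x$ obeys $\dot\psi=\Delta(1-\mathrm{Re}(\bar\xi e^{i\psi}))$. Its stationary law is a Poisson kernel [7] if $|\xi|<1$ and a point mass otherwise. In both cases $e^{i\psi}$ has mean $\zeta$ and $e^{2i\psi}$ has mean $\zeta^2$.

Write $S=1-\eta+i\lambda$ with real $\eta$ and $\lambda$. Then (2) gives

$$
\bar\zeta\xi=\eta+i\lambda,\qquad \eta=\frac{2|\zeta|^2}{1+|\zeta|^2},\qquad \lambda\ge0,\qquad (1-\eta)\lambda=0.\tag{3}
$$

We call the pattern a **regular chimera** if $G$ has bounded variation and, after a shift of $x$:

- $|\xi|<1$ on an incoherent arc $I=(0,\ell)$, where $0<\ell<2\pi$;
- $|\xi|>1$ on the coherent arc $I_{\rm c}=(\ell,2\pi)$;
- $|\xi|$ has nonzero slope at $0$ and at $\ell$.

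The field $\xi$ is automatically $C^1$. The exponential, cosine and top-hat functions used in [3] all have bounded variation.

### Statistical equilibrium relations

The data are $\zeta(x)$ and the effective frequency $\Omega_{\rm eff}(x)$. The SERs of [3] are equivalent to

$$
\Omega_{\rm eff}=\omega-\Delta\eta,\qquad \mathcal L\xi=2\zeta,\qquad\text{where}\quad \mathcal Lf=f+\zeta^2\bar f.\tag{4}
$$

The equation $\mathcal Lf=0$ means that $f=0$ on $I$ and $f=ir\zeta$ on $I_{\rm c}$ with an arbitrary real function $r$. This is the loss of information described above. For trial parameters we write

$$
\tilde\xi=e^{i\tilde\beta}\tilde g*\zeta,\qquad R(\tilde\beta,\tilde g)=\mathcal L\tilde\xi-2\zeta=\mathcal L(\tilde\xi-\xi),
$$

and call $R$ the discrepancy.

Our starting point is that every regular chimera satisfies, as $m\to+\infty$,

$$
\zeta_m=Am^{-3/2}+O(m^{-11/6}),\qquad \zeta_{-m}=Be^{im\ell}m^{-3/2}+O(m^{-11/6}),\qquad AB\ne0.\tag{5}
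$$

Call the mode $\cos mx$ **silent** if $\zeta_m=\zeta_{-m}=0$. Adding a silent mode to $G$ does not affect (2), so no method can recover its coefficient from the pattern. Silent modes can be recognized from the data, and by (5) there are at most finitely many.

### Uniqueness of the parameters

Define the observable number

$$
\chi=\frac{[\eta(1-\eta)]}{[\eta]}>0 .
$$

**Theorem 1.** *Let $(\omega,\beta,G)$ produce a regular chimera. Let $(\tilde\omega,\tilde\beta,\tilde G)$, with $\tilde G$ real, even and integrable, produce a stationary pattern with the same $\zeta$ and $\Omega_{\rm eff}$. Then $\tilde\omega=\omega$ and $\beta,\tilde\beta\in[0,\pi/2)$. Identifying coupling functions that differ only in silent modes, we have:*

*(a) Either $\tilde\beta=\beta$ or $\tan\beta\tan\tilde\beta\ge\chi$.*

*(b) If $\ell>\pi$, then $\tilde\beta=\beta$ implies $\tilde G=G$. Moreover, at most one other parameter set fits the data.*

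*(c) If $G$ is real-analytic and $2\pi/\ell$ is not an integer, then $\tilde\beta=\beta$ and $\tilde G=G$.*

*(d) If $\ell\le\pi$ and both $G$ and $\tilde G$ are supported in $[-r_0,r_0]$ with $r_0<\ell$, then $\tilde\beta=\beta$ implies $\tilde G=G$.*

*(e) Whenever $2\pi/\ell$ is not an integer, the functions $\tilde G$ with $\tilde\beta=\beta$ lie in a finite-dimensional affine space.*

By (a), the window $\tan^2\beta<\chi$ contains at most one admissible phase lag. This restriction is mild. The examples in [3] have $\beta\le0.16$, so $\tan^2\beta<0.027$. On the other hand, $\chi\ge0.032$ as soon as $0.2\le\eta\le0.8$ on one fifth of the ring.

We call a regular chimera **nondegenerate** if $2\pi/\ell$ is not an integer and $h=0$ is the only real even solution of $\mathcal L(e^{i\beta}h*\zeta)=0$ in $H^{-3/2}$. Propositions 1 and 2 in Methods show that in cases (b) and (c) this holds if and only if there are no silent modes.

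### Parameter reconstruction algorithm

The input consists of two trigonometric polynomials $y$ and $z$ of degree $3M$, which approximate $\zeta$ and $\zeta^2$:

$$
\|y-P_{3M}\zeta\|+\|z-P_{3M}(\zeta^2)\|\le\delta.\tag{6}
$$

Fix a bound $b\ge\sup_m|g_m|$ and a number $\beta_*$ such that

$$
\beta\le\beta_*<\pi/2,\qquad \tan\beta\tan\beta_*<\chi.\tag{7}
$$

If $\tan^2\beta<\chi$, every $\beta_*$ close enough to $\arctan\sqrt\chi$ satisfies (7).

For $\tilde\beta\in[0,\beta_*]$ and a real even polynomial $\tilde g$ of degree at most $M$, put $w=e^{i\tilde\beta}\tilde g*y$. We minimize

$$
J=\|P_{2M}(w+z\bar w-2y)\|\quad\text{subject to}\quad |\tilde g_m|\le b,\qquad [(\mathrm{Im}\,\bar yw)_-]\le M^{-1/2},\tag{8}
$$

where $a_-=\max(-a,0)$. For fixed $\tilde\beta$, this is a convex problem in $M+1$ variables.

Unlike the fit in [3], problem (8) does not require sorting the oscillators into locked and drifting ones. Its last constraint is a relaxed form of $\lambda\ge0$, which excludes spurious phase lags. A common shift of all phases leaves the problem unchanged.

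**Theorem 2.** *Consider a nondegenerate regular chimera, with $b$ and $\beta_*$ as above. There are $C$ and $M_0$ such that, for $M\ge M_0$ and $M\delta\le1$, problem (8) has a minimizer, and every minimizer $(\hat\beta,\hat g)$ satisfies*

$$
|\hat\beta-\beta|+\|\hat g-g\|_{-3/2}\le C\big(\delta+M^{-3/2}\|g-P_Mg\|\big),\tag{9}
$$

$$
\|\hat g-g\|\le C\big(M^{3/2}\delta+\|g-P_Mg\|\big).\tag{10}
$$

### Optimal number of modes

Suppose that $\|g-P_Mg\|\le LM^{-s}$ for all $M\ge1$, with $s,L>0$. Bounded variation always allows $s=1/2$. Balancing the two terms in (10), as is usual in regularization theory [8], gives for small $\delta$

$$
M_{\rm opt}\asymp\delta^{-2/(2s+3)},\qquad \|\hat g-g\|\le C\delta^{2s/(2s+3)},\qquad |\hat\beta-\beta|\le C\delta.\tag{11}
$$

Each fixed Fourier coefficient of $g$ is also recovered with error $O(\delta)$. The exponent for $g$ is sharp in the following sense.

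**Theorem 3.** *For a nondegenerate regular chimera, let $\mathcal G_\delta$ be the set of real even $\tilde g$ with $\|R(\beta,\tilde g)\|\le\delta$ and $\|\tilde g-P_M\tilde g\|\le2LM^{-s}$ for all $M\ge1$. For $0<\delta\le1$,*

$$
c\,\delta^{2s/(2s+3)}\le\sup_{\tilde g\in\mathcal G_\delta}\|\tilde g-g\|\le C\delta^{2s/(2s+3)}.
$$

Thus no method that relies on the SERs holding with discrepancy $\delta$ can guarantee a better order of accuracy than (11).

### Finite-time averages and partial data

We now bound $\delta$ along a trajectory of the finite system (1), without assuming ergodicity. Let $\Theta(t)$ be a reference phase, for example the argument of the global order parameter, and put $u_j=e^{i(\theta_j-\Theta)}$. Let $\zeta_j(T)$ and $\Omega_j(T)$ be the averages of $u_j$ and $\dot\theta_j$ over $[0,T]$.

Let $Y(x)$ be the value $\zeta_j(T)$ of the observed oscillator nearest to $x$, and extend $\Omega_j(T)$ to the circle in the same way. We take $y=P_{3M}Y$ and $z=P_{3M}(Y^2)$.

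**Theorem 4.** *Consider a regular chimera and $0<\varepsilon\le1/4$. Assume that the gaps between observed positions are at most $\varepsilon$, and that every observed oscillator satisfies*

$$
|\dot\Theta-\Omega|+|e^{i(\beta-\Theta)}W_j-\Delta\xi(x_j)|\le\varepsilon\Delta\quad\text{on }[0,T].\tag{12}
$$

*Assume also that those with $|\xi(x_j)|>1+\varepsilon$ start on the half circle $\mathrm{Im}(\bar\xi(x_j)u_j)\le0$, which contains their stable equilibrium. Then (6) holds for every $M$ with*

$$
\delta=C\big(T^{-1}+\varepsilon\sqrt{\log(1/\varepsilon)}\big).\tag{13}
$$

*For small $\delta$, linear regression in $L^2$ of the frequencies on $2|Y|^2/(1+|Y|^2)$ gives $\omega$ and $\Delta$ with error $O(\delta)$.*

Hence (11) applies to $G=\Delta g/2\pi$ as well.

Suppose the fluctuations in (12) have the central-limit size $N^{-1/2}$, up to logarithms. Then, again up to logarithms, about $\sqrt N$ observed oscillators suffice, and (11) becomes

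$$
M_{\rm opt}\asymp\min(T,\sqrt N)^{2/(2s+3)}.
$$

This size of $\varepsilon$ is a hypothesis, which we do not prove. It cannot be expected for very large $T$, because finite chimeras wander along the ring [9].

### Reconstruction from one snapshot

Wandering plays no role if the phases are recorded only once. Given $n$ phases at a single time, put

$$
y_m=\frac1n\sum_j e^{i(\theta_j-mx_j)},\qquad z_m=\frac1n\sum_je^{i(2\theta_j-mx_j)},\qquad |m|\le3M.\tag{14}
$$

**Theorem 5.** *Assume the hypotheses of Theorem 2 on the chimera, $b$ and $\beta_*$. Start system (1) from independent pairs $(x_j,\theta_j)$, with $x_j$ uniform and $\theta_j$ drawn from the stationary law at $x_j$. At any fixed time $t\ge0$, observe the oscillators $j=1,\dots,n$, where $n\le N$. With the data (14) and $M\asymp n^{1/(2s+4)}$,*

$$
\|\hat g-g\|=O\big(n^{-s/(2s+4)}\big),\qquad |\hat\beta-\beta|=O\big(n^{-(2s+3)/(4s+8)}\big)
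$$

*in probability as $n\to\infty$, uniformly in $N\ge n$.*

This result needs no hypothesis like (12). A snapshot cannot reveal $\omega$ or the scale of $G$, since changing them only changes the rotating frame and the unit of time.

### Examples

The Fourier coefficients of the top-hat and exponential functions are $O(m^{-1})$ and $O(m^{-2})$, respectively. Under the hypotheses above, we obtain the following orders.

| Coupling | $s$ | $M_{\rm opt}$ (averages) | Error in $g$ (averages) | Error in $g$ (snapshot) | Error in $\beta$ (snapshot) |
|---|---|---|---|---|---|
| Top-hat | $1/2$ | $\delta^{-1/2}$ | $\delta^{1/4}$ | $n^{-1/10}$ | $n^{-2/5}$ |
| Exponential | $3/2$ | $\delta^{-1/3}$ | $\delta^{1/2}$ | $n^{-3/14}$ | $n^{-3/7}$ |
| Cosine | no tail | fixed | $\delta$ | $n^{-1/2}$ | $n^{-1/2}$ |

The last row uses $M=M_0$ for both kinds of data.

## Discussion

Rigorous error estimates exist for reconstructing the normal form of an oscillator network from time series [10]. Closer to our setting, interaction kernels of noisy particle systems have been estimated from one snapshot by deconvolution [11,12]. For nonlocal diffusion equations, a single steady profile identifies the kernel if the relevant Fourier modes are present in it [13]. In such diffusive problems the density reveals the whole mean field, and the presence of all modes is typically assumed [14]. Kernels have also been learned from deterministic steady patterns under an assumed identifiability condition [15]. For a chimera, part of the field is hidden. Its recovery and the presence of all high modes are proved here from the structure of the pattern.

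The sharp borders are essential, as one sees from the extension to travelling chimeras suggested in [3]. Let $a(x-vt)e^{i\Omega t}$, with $v\ne0$ and $a$ continuous, solve the Ott–Antonsen equation for (1). That equation is an ODE with a continuous real-polynomial right-hand side on the Banach space of continuous functions. Its solutions are analytic in $t$, so $a$ is analytic and $|a_m|\le Ce^{-c|m|}$. Adding $m^{-s}\cos mx$ to $G$ then changes the field by less than $\delta$ already for $m\asymp\log(1/\delta)$. A travelling chimera therefore leaves an uncertainty of order at least $(\log(1/\delta))^{-s}$, compared with a power of $\delta$ for a stationary one.

Some questions remain open. For non-analytic $G$, we have not excluded a second phase lag outside the window, nor, when $\ell\le\pi$, the finite-dimensional ambiguity in Theorem 1(e). The stability estimate does not cover the lengths $\ell=2\pi/k$, several incoherent arcs, or breathing patterns. We do not claim that the snapshot rates are optimal. Our constants are not explicit, so (11) gives the worst-case scaling of $M_{\rm opt}$ rather than its value for a given dataset.

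## Methods

### Spectrum of a chimera state

We prove (5). Let $d(x)$ be the distance from $x$ to $\{0,\ell\}$, and let $q=1-|\xi|^2$.

By (2), $\xi$ and $\zeta$ are continuous. Since $g'$ is a finite measure, $\xi'=e^{i\beta}g'*\zeta$ is continuous too. The slope condition gives $|q|\ge cd$, and hence $|\zeta'|\le Cd^{-1/2}$. Thus $\zeta\in C^{1/2}$ and $\zeta'\in L^{3/2}$. Convolving with $g'$ gives $\xi'\in C^{1/2}$ and $\xi''\in L^{3/2}$.

Near $x=0$ the function $p=q/x$ is positive, and

$$
\zeta=\frac{1-S}{\bar\xi}=\frac1{\bar\xi}-\sqrt x\,k(x),\qquad k=\frac{\sqrt p}{\bar\xi},\qquad k(0)\ne0.\tag{15}
$$

Here $p'=(xq'-q)/x^2=O(|x|^{-1/2})$ and $p''=(q''-2p')/x$. Consequently $\sqrt x\,(k(x)-k(0))$ has a bounded first derivative, and its second derivative is $O(|x|^{-1}+|x|^{-1/2}|\xi''|)$.

On both sides of $0$, the principal root $(1-e^{ix})^{1/2}$ equals $e^{-i\pi/4}\sqrt x$ times a smooth function with value $1$ at $0$. The same reasoning applies at $\ell$, with $\ell-x$ in place of $x$. Therefore

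$$
\zeta=a_0(1-e^{ix})^{1/2}+a_1(1-e^{-i(x-\ell)})^{1/2}+v,\qquad a_0a_1\neq0,
$$

where $v$ is Lipschitz and $|v''|\le C(d^{-1}+d^{-1/2}|\xi''|)$ away from the borders.

Integrate by parts once on the circle and once more on $\{d>1/|m|\}$. Hölder's inequality with exponents $3$ and $3/2$ yields

$$
|v_m|\le \frac C{m^2}\Big(1+\int_{d>1/|m|}|v''|\,dx\Big)\le C|m|^{-11/6}.
$$

The Taylor coefficients of $(1-w)^{1/2}$ are $-m^{-3/2}/(2\sqrt\pi)+O(m^{-5/2})$, and (5) follows. ∎

For a real $h\in H^{-3/2}$, define $U=\sum_{m\ge1}m^{-3/2}h_me^{imx}\in L^2$. Since $h_{-m}=\bar h_m$, formula (5) gives

$$
(h*\zeta)(x)=AU(x)+B\,\overline{U(x-\ell)}+\rho(x),\qquad \|\rho\|_{t+1/3}\le C\|h\|_{t-3/2}.\tag{16}
$$

### Recovery of the hidden part of the field

The next proof uses the compactness–uniqueness scheme of control theory [16]. One shows that a null space is finite-dimensional and invariant under differentiation.

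**Proposition 1.** *Let $h\in H^{-3/2}$ be real, with $h*\zeta=0$ on $I$. Suppose that $\ell>\pi$, or that $h$ is supported in $[-r_0,r_0]$ with $r_0<\ell\le\pi$. Then $h*\zeta=0$ everywhere.*

**Proof.** Suppose $U\in H^t$ with $t\in\{0,\frac13,\frac23\}$, and put $\tau=t+\frac13$. Then $\rho\in H^\tau$. We show that $U\in H^\tau$.

Multiply (16) by a smooth function $\varphi$ compactly supported in $I$. Up to smooth functions, $\varphi U$ has only positive modes and $\varphi\,\overline{U(\cdot-\ell)}$ has only negative ones. Each of them is therefore in $H^\tau$. So $U$ is locally in $H^\tau$ on $(0,\ell)\cup(-\ell,0)$.

If $\ell>\pi$, these arcs cover the circle except for $0$. In the second case, $U$ is smooth outside $[-r_0,r_0]$, because $\sum_{m\ge1}m^{-3/2}e^{imx}$ is smooth away from $0$. In both cases $U$ is locally in $H^\tau$ away from $0$.

Near $0$, equation (16) gives

$$
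\begin{aligned}
AU(x)&=-B\,\overline{U(x-\ell)}-\rho(x)&&\text{for }x>0,\\
B\,\overline{U(x)}&=-AU(x+\ell)-\rho(x+\ell)&&\text{for }x<0.
\end{aligned}
$$

Both right-hand sides are in $H^\tau$ on a full neighbourhood of $0$. Gluing two $H^\tau$ functions at a point gives an $H^\tau$ function if $\tau<1/2$. For $1/2<\tau\le1$ it does so if their values agree there [17, Ch. 1, Sec. 11]. This settles $\tau=1/3$.

For $\tau>1/2$, the function $U$ is the sum of an $H^\tau$ function and a multiple of the sawtooth with coefficients $1/(im)$. The negative modes of the sawtooth do not form an $H^\tau$ function, whereas those of $U$ vanish. So the multiple is zero and $U\in H^\tau$.

Three such steps give $U\in H^1$, that is, $h\in H^{-1/2}$. Let $\mathcal N$ be the space of all $h$ satisfying the hypotheses, with $r_0$ fixed in the second case. It is closed in $H^{-3/2}$ and contained in $H^{-1/2}$. By the closed graph theorem the two norms are equivalent on $\mathcal N$. Since the embedding $H^{-1/2}\subset H^{-3/2}$ is compact, $\mathcal N$ is finite-dimensional.

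Moreover, $h\in\mathcal N$ implies $h'\in\mathcal N$. Thus $h$ is a periodic solution of a linear ODE with constant coefficients, hence a trigonometric polynomial. Then $h*\zeta$ is a trigonometric polynomial that vanishes on $I$, so it is zero. ∎

### Analytic coupling functions

**Proposition 2.** *Let $G$ be real-analytic and $2\pi/\ell$ not an integer. Let $f=e^{i\gamma}h*\zeta+f_0$, where $\gamma$ is real, $h\in H^{-3/2}$ is real and $f_0$ is analytic on the circle. If $\mathcal Lf=0$, then $f=0$.*

**Proof.** Let $\Sigma(v)$ be the set of points near which $\sum_{m>0}v_me^{imx}$ is not analytic. The sets $\Sigma(v)$ and $\Sigma(\bar v)$ are the two halves of the analytic wave front set of $v$. We use three standard facts [18, Secs. 8.4, 8.5]:

1. $v$ is analytic near $x$ if and only if $x\notin\Sigma(v)\cup\Sigma(\bar v)$.
2. $\Sigma(v)$ is determined locally and is unchanged by a nonvanishing analytic factor.
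3. A boundary point of the support of $v$ belongs to both sets.

We first show that $\Sigma(h*\zeta)=\Sigma(h)$. The field $\xi$ is analytic, and so is $k$ in (15). At $\ell$, the root $\sqrt{\ell-x}$ continues into the lower half-plane. Hence $\zeta$ extends holomorphically to a rectangle $0<\mathrm{Re}\,x<2\pi$, $-c<\mathrm{Im}\,x<0$. On its two vertical sides the root in (15) has opposite signs. Decreasing $c$ and shifting the contour gives, for $m>0$,

$$
\zeta_m=\Phi(m)+O(e^{-cm}),\qquad \Phi(w)=c_0\int_0^ce^{-wt}\sqrt t\,k(-it)\,dt,\qquad c_0\ne0 .
$$

By Watson's lemma, $\Phi(w)\sim Aw^{-3/2}$ in the sector $|\arg w|\le\pi/4$. For large $m_0$, for $0<\mathrm{Re}\,x<2\pi$ and for $\mathrm{Im}\,x>0$, Lindelöf's residue formula [19] reads

$$
\sum_{m\ge m_0}\Phi(m)^{\pm1}e^{imx}=\int\frac{\Phi(w)^{\pm1}e^{iwx}}{e^{2\pi iw}-1}\,dw .
$$

The contour is the boundary of the sector $|\arg(w-m_0+\frac12)|\le\pi/4$. The integral is holomorphic for $\mathrm{Im}\,x>-\min(\mathrm{Re}\,x,\,2\pi-\mathrm{Re}\,x)$. Both series therefore define distributions that are analytic away from $0$, and convolution with them creates no new singular points. The terms $O(e^{-cm})$ contribute only analytic functions. This proves $\Sigma(h*\zeta)=\Sigma(h)$.

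Since $\overline{\sqrt{-x}}=-i\sqrt x$, the function $\bar\zeta(x+\ell)$ has the same structure as $\zeta$, with its second border at $-\ell$. Writing $\Sigma=\Sigma(h)$, we conclude that

$$
\Sigma(f)=\Sigma,\qquad \Sigma(\bar f)=\Sigma+\ell .
$$

Neither set meets $I$, where $f=0$. The two sets coincide on $I_{\rm c}$, where $f=-\zeta^2\bar f$.

Choose the integer $j$ with $j\ell<2\pi<(j+1)\ell$. If $\ell\in\Sigma$, then successively $2\ell,\dots,j\ell\in\Sigma$. The point $(j+1)\ell-2\pi$ then lies in $(\Sigma+\ell)\cap I$, which is impossible. So $\Sigma$ misses $(0,\ell]$. It also misses $I_{\rm c}$, since repeated subtraction of $\ell$ would lead from such a point into $(0,\ell]$.

Thus $\Sigma\subset\{0\}$, and $f$ is analytic on $I_{\rm c}$. Since $f=0$ on $I$ and $\ell\notin\Sigma(f)$, the third fact shows that $f$ vanishes near $\ell$. Hence $f=0$. ∎

### Stability at a fixed phase lag

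**Proposition 3.** *If $2\pi/\ell$ is not an integer, the real even solutions $h\in H^{-3/2}$ of $\mathcal L(e^{i\beta}h*\zeta)=0$ form a finite-dimensional space. If this space is trivial, then all real even $h\in H^{-3/2}$ satisfy*

$$
c\|h\|_{-3/2}\le\|\mathcal L(e^{i\beta}h*\zeta)\|\le C\|h\|_{-3/2}.\tag{17}
$$

**Proof.** The upper bound follows from (5). If either remaining claim fails, there is a sequence with

$$
\|h^{(n)}\|_{-3/2}=1,\qquad h^{(n)}\rightharpoonup0,\qquad \|\mathcal L(e^{i\beta}h^{(n)}*\zeta)\|\to0.
$$

For the first claim, take an orthonormal sequence of solutions. For the second, take a weakly convergent minimizing sequence, whose limit is a solution and hence zero.

In (16), $\rho^{(n)}\to0$ in $L^2$ by compactness. Dropping the index $n$, put $p=e^{i\beta}AU$ and $q=e^{-i\beta}\bar B\,U(\cdot-\ell)$. Then

$$
(p+\zeta^2q)+\overline{(q+\bar\zeta^2p)}\to0\quad\text{in }L^2.
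$$

The products $p^2$, $pq$ and $q^2$ are bounded in $L^1$. Because $p$ and $q$ have only positive modes, each Fourier coefficient of these products is a finite sum of terms tending to zero. Their integrals against any continuous function therefore tend to zero. So the two summands above are asymptotically orthogonal, and each tends to zero separately.

It follows that

$$
(1-|\zeta|^4)p=(p+\zeta^2q)-\zeta^2(q+\bar\zeta^2p)\to0 .
$$

Hence $U\to0$ in $L^2(K)$ for every closed arc $K\subset I$. The inequality $|p|\le|q|+|p+\zeta^2q|$ carries this convergence from any arc to its shift by $\ell$.

On the real line, the intervals $I+j\ell$ with $j\ge0$ cover all positive numbers except the multiples of $\ell$. The numbers $x$ and $x+2\pi$ cannot both be such multiples, so these arcs cover the circle. By compactness of the circle, $U\to0$ in $L^2$. The mean of $h^{(n)}$ also tends to zero, which contradicts $\|h^{(n)}\|_{-3/2}=1$. ∎

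### An identity for the phase lag

Put $E=[\eta]$. The coefficients $g_m$ are real, so Parseval's identity gives $E+i[\lambda]=[\bar\zeta\xi]\in e^{i\beta}\mathbb R$. Hence

$$
\tan\beta=[\lambda]/E,\qquad 0\le\beta<\pi/2.\tag{18}
$$

**Proposition 4.** *Let $|\tilde\beta|<\pi/2$, let $\tilde g$ be real, even and integrable, and put $\tilde\lambda=\mathrm{Im}(\bar\zeta\tilde\xi)$. Then*

$$
|\sin(\tilde\beta-\beta)|\,\Big|E(\chi-\tan\beta\tan\tilde\beta)+[\lambda\tilde\lambda]\Big|\le C(1+|\tan\tilde\beta|)\,\|R(\tilde\beta,\tilde g)\|.\tag{19}
$$

**Proof.** Write $\bar\zeta\tilde\xi=\eta+a+i\tilde\lambda$ with real $a$. By (3),

$$
\bar\zeta R=(1+|\zeta|^2)\big(a+i(1-\eta)\tilde\lambda\big),
$$

so $|a|\le|R|$ and $|(1-\eta)\tilde\lambda|\le|R|$. Using $\xi=(2-\eta+i\lambda)\zeta$ and $\eta\lambda=\lambda$, we obtain

$$
\bar\xi\tilde\xi=(2-\eta-i\lambda)(\eta+a+i\tilde\lambda)=\eta+\eta(1-\eta)+\lambda\tilde\lambda+i(\tilde\lambda-\lambda)+O(|R|).
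$$

Similarly, by (18),

$$
E^{-1}\,\overline{[\bar\zeta\xi]}\,[\bar\zeta\tilde\xi]=E+[\tilde\lambda]\tan\beta+i[\tilde\lambda-\lambda]+O(\|R\|).
$$

By Parseval's identity, this number and $[\bar\xi\tilde\xi]$ both lie on the line $e^{i(\tilde\beta-\beta)}\mathbb R$. So does their difference,

$$
E\chi+[\lambda\tilde\lambda]-[\tilde\lambda]\tan\beta+O(\|R\|).
$$

Finally, $[\bar\zeta\tilde\xi]\in e^{i\tilde\beta}\mathbb R$ gives $[\tilde\lambda]=(E+[a])\tan\tilde\beta$. Substitute this, multiply by $e^{-i(\tilde\beta-\beta)}$ and take the imaginary part. ∎

### Proof of Theorem 1

The function $\eta$ is not constant, so (4) determines $\omega$ and $\Delta$. The second parameter set thus has $R=0$ and $\tilde\lambda\ge0$, and (18) applies to both sets.

Part (a) follows from (19). Part (c) is Proposition 2 with $h=\tilde g$, $\gamma=\tilde\beta$ and $f_0=-\xi$. It gives $\tilde\xi=\xi$, then $\tilde\beta=\beta$ by (18), and finally $(\tilde g-g)*\zeta=0$. Part (d) and the first claim of (b) are Proposition 1 with $h=\tilde g-g$. Part (e) follows from Proposition 3.

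It remains to prove the second claim of (b). By Proposition 1, each phase lag admits at most one coupling function. Suppose that $(\beta_1,g^{(1)})$ and $(\beta_2,g^{(2)})$ fit the data, with $\beta,\beta_1,\beta_2$ distinct. Their fields are $\xi+f_k$, where $f_k=ir_k\zeta$ and the real functions $r_k$ vanish on $I$. With $s_k=\sin(\beta_k-\beta)$,

$$
\frac{e^{-i\beta_k}f_k}{s_k}=\Big(\frac{g^{(k)}-g\cos(\beta_k-\beta)}{s_k}+ig\Big)*\zeta .
$$

The difference of these two expressions has the form $h*\zeta$ with real $h$, and it vanishes on $I$. By Proposition 1 it vanishes everywhere. Since $e^{-i\beta_1}$ and $e^{-i\beta_2}$ are linearly independent over $\mathbb R$, we get $r_1=0$. Then (18) gives $\beta_1=\beta$, a contradiction. ∎

### Proofs of Theorems 2 and 3

*Effect of the data error.* Let $\tilde g$ have degree at most $M$, with $|\tilde g_m|\le b$. Then $\|w-\tilde\xi\|\le b\delta$. By (5) and $M\delta\le1$,

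$$
\sup|w|\le b\Big(\sum_m|\zeta_m|+\delta\sqrt{2M+1}\Big)\le C.
$$

Only the modes $|m|\le3M$ of $\zeta^2$ enter $P_{2M}R$. Hence

$$
\big|J-\|P_{2M}R\|\big|\le C\delta.\tag{20}
$$

Also $\|y-\zeta\|\le C/M$ by (5), so $[\,|\mathrm{Im}(\bar yw)-\tilde\lambda|\,]\le C/M$.

*Existence of a minimizer.* Put $e_M=\|\xi-P_M\xi\|$. By (5), $e_M\le CM^{-3/2}\|g-P_Mg\|$. The pair $(\beta,P_Mg)$ has $\tilde\xi=P_M\xi$. Since $\lambda\ge0$, this pair is feasible for large $M$, and its discrepancy is at most $2e_M$. The feasible set is compact, so a minimizer exists. By (20) and the constraint in (8), every minimizer satisfies

$$
\|P_{2M}R\|\le C(\delta+e_M),\qquad [\tilde\lambda_-]\le CM^{-1/2}.
$$

Here and below, $R$, $\tilde\xi$ and $\tilde\lambda$ refer to the minimizer.

*Stability.* We have $[\lambda\tilde\lambda]\ge-CM^{-1/2}$. By (7), the second factor on the left of (19) is therefore bounded below for large $M$. This gives $|\hat\beta-\beta|\le C\|R\|$. Next, apply (17) to $h=\hat g-g$, using

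$$
e^{i\beta}h*\zeta=\tilde\xi-\xi-(e^{i\hat\beta}-e^{i\beta})\,\hat g*\zeta .
$$

If $\mathcal E$ denotes the left-hand side of (9), we obtain $\mathcal E\le C\|R\|$.

*High modes of the discrepancy.* The polynomial $f=\tilde\xi-P_M\xi$ has degree at most $M$, and $\|f\|\le C\mathcal E$. Since $R=\mathcal Lf-\mathcal L(\xi-P_M\xi)$,

$$
\|R-P_{2M}R\|\le C\mathcal E\,\sup|\zeta^2-P_M(\zeta^2)|+2e_M .
$$

The supremum tends to zero, because $\zeta^2$ has an absolutely convergent Fourier series. For large $M$ this term can be absorbed into the left-hand side of $\mathcal E\le C\|R\|$. Thus $\mathcal E\le C(\delta+e_M)$, which gives (9). Inequality (10) follows from $\|\hat g-P_Mg\|\le CM^{3/2}\|\hat g-g\|_{-3/2}$. This proves Theorem 2.

*Sharpness.* For $\tilde g\in\mathcal G_\delta$, inequality (17) gives $\|\tilde g-g\|\le CM^{3/2}\delta+3LM^{-s}$ for every $M\ge1$. The choice $M=m:=\lceil\delta^{-2/(2s+3)}\rceil$ yields the upper bound in Theorem 3.

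For the lower bound, take $\tilde g=g+c\,m^{-s}\cos mx$. By (5), $\sup|R|\le Cc\,m^{-s-3/2}$. For a small enough $c$, independent of $\delta$, this function belongs to $\mathcal G_\delta$. Its distance from $g$ is $c\,m^{-s}/\sqrt2$. ∎

### Proof of Theorem 4

Fix an observed oscillator and evaluate $\xi$, $\zeta$ and $S$ at its position. By (1) and (12),

$$
\dot u=i\Delta u\big(1-\mathrm{Re}(\bar\xi u)+e(t)\big),\qquad |e(t)|\le\varepsilon .
$$

Put $D(u)=\bar\xi u-1-S$. Then $\bar\xi u^2-2u+\xi=(u-\zeta)D(u)$, and therefore

$$
u-\zeta=\frac{2i\dot u}{\Delta D(u)}+\frac{2eu}{D(u)}.\tag{21}
$$

We distinguish three cases.

1. If $|\xi|<1-\varepsilon$, then $\mathrm{Re}\,D\le-S$.
2. If $|\xi|>1+\varepsilon$, the velocity points inward at both ends of the half circle $\mathrm{Im}(\bar\xi u)\le0$. The oscillator stays on it, and so $\mathrm{Im}\,D\le-|S|$.
3. Otherwise, replace $\xi$ by $(1-\varepsilon)\xi/|\xi|$. This changes $e$ by at most $2\varepsilon$ and $\zeta$ by $O(\sqrt\varepsilon)$. For the new values, $\mathrm{Re}\,D\le-S\le-\sqrt\varepsilon$. In this case $d(x_j)\le C\varepsilon$.

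In every case $D$ stays in a half-plane, and $|D|^2\ge c(d(x_j)+\varepsilon)$.

If $|\xi|\ge1/2$, the time integral of $\dot u/D$ is an increment of $\bar\xi^{-1}\log D$. It is thus bounded by $C(1+|\log(d(x_j)+\varepsilon)|)$. If $|\xi|<1/2$, the function $1/D$ has a uniformly bounded primitive on the unit disc.

Average (21) over $[0,T]$ and use $|\zeta'|\le Cd^{-1/2}$. For $|x-x_j|\le\varepsilon/2$ we find

$$
|\zeta_j(T)-\zeta(x)|\le C\Big(\frac{1+|\log(d(x)+\varepsilon)|}{T}+\frac{\varepsilon}{\sqrt{d(x)+\varepsilon}}\Big).
$$

Squaring and integrating bounds $\|Y-\zeta\|$ by the right-hand side of (13). Since $|Y^2-\zeta^2|\le2|Y-\zeta|$, inequality (6) follows.

Finally, $\Omega_j(T)=\omega-\Delta\,\mathrm{Re}(\bar\xi(x_j)\zeta_j(T))+O(\varepsilon)$. The two regression variables are therefore within $O(\delta)$ in $L^2$ of $\omega-\Delta\eta$ and $\eta$. As $\eta$ has positive variance, the regression coefficients have error $O(\delta)$. ∎

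### Proof of Theorem 5

We use the standard coupling argument for propagation of chaos [20], in the frame rotating with frequency $\Omega$. Let $\psi_j$ solve $\dot\psi_j=\Delta(1-\mathrm{Re}(\bar\xi(x_j)e^{i\psi_j}))$ with $\psi_j(0)=\theta_j(0)$.

At every time, the pairs $(x_j,\psi_j)$ are independent and have the stationary law. Since $G$ is bounded, the empirical field they generate differs from its limit by $O(N^{-1/2})$ in root mean square. By exchangeability, $\sigma(t)=(\mathbb E|\theta_j-\psi_j|^2)^{1/2}$ does not depend on $j$, and

$$
\sigma(t)\le C\int_0^t\big(\sigma(t')+N^{-1/2}\big)\,dt'.
$$

Gronwall's lemma gives $\sigma(t)\le e^{Ct}N^{-1/2}$.

With $\psi_j$ in place of $\theta_j$, the sums (14) have means $\zeta_m$ and $(\zeta^2)_m$, and variances at most $1/n$. Each actual coefficient in (14) therefore has mean squared error at most $Ce^{Ct}/n$.

By Markov's inequality, (6) holds with $\delta=O(\sqrt{M/n})$ in probability. For $M\asymp n^{1/(2s+4)}$ we have $M\delta\to0$ in probability, and (9) and (10) give the stated rates. ∎
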